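# A short proof that $Z_{\rm Kup}=|Z_{\rm Henn}|^2$ for lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Wang proved that, for a factorizable ribbon Hopf algebra, the Kuperberg invariant of a suitably framed lens space is the squared modulus of its Hennings invariant. We give a short proof that constructs no framing and applies to every framing. The exponents in Kuperberg's formula are determined by counting singularities in the squares of a flat torus.

## 1. Introduction

**Theorem.** *Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra over $\mathbb C$, and let $L=L(p,q)$ be an oriented lens space. For every framing $f$ of $L$,*
$$Z_{\rm Kup}(L,f,H)=Z_{\rm Henn}(L\#\overline L,H)=|Z_{\rm Henn}(L,H)|^2 .$$

**Previous results.** Chang and Wang [CW] proved this for one suitably chosen framing. Their proof takes over twenty pages. It uses two framed diagrams, according to the parity of $q$, together with twelve local cases and several floor-function identities.

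Chang and Cui [CC] extended the first equality to all closed oriented 3-manifolds, again for a suitable framing. Both proofs construct a framing on a planar Heegaard diagram and match the resulting powers of the antipode with those from a link diagram. Chang, Ng and Wang [CNW] used explicit framed diagrams to compute the Kuperberg invariants of lens spaces and prove their gauge invariance.

**What is new.** We neither construct a framing nor compute any individual power of the antipode. Both invariants are written as a cyclic word $W(e)$ with integer exponents $e(1),\dots,e(p)$. For any framing, the difference $e(i+1)-e(i)$ is a count of singularities in one square of the Heegaard torus, and these differences determine $W(e)$. No parity distinction or case analysis is needed. The conclusion holds for all framings, including both spin structures when $p$ is even.

The surgery link is Roberts's chain-mail link [Ro]. The idea that one component produces a cointegral, which absorbs the crossings of the other, comes from [CW]. Writing the link as a closed braid reduces that step to one line. No lemma of [CW] or [CC] is used.

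Sections 2–4 prove the first equality, which is Theorem 1 of [CW]. Chang and Wang deduce the second by quoting from [H] that
$$Z_{\rm Henn}(M\#M')=Z_{\rm Henn}(M)Z_{\rm Henn}(M'),\qquad Z_{\rm Henn}(\overline M)=\overline{Z_{\rm Henn}(M)}. \tag{1}$$
A reader who grants (1), as they do, can stop after Section 4. The first identity is immediate from the definition. I do not know a proof of the second for arbitrary $M$ and $H$, so the appendix proves it for lens spaces.

## 2. A cyclic word

Let $R=\sum a\otimes b$ be the $R$-matrix and $v$ the ribbon element, and put $G=v^{-1}\sum S(b)a$. Let $\lambda$ be a right integral and $g$ the comodulus, so that $\lambda(x_{(1)})x_{(2)}=\lambda(x)1$ and $x_{(1)}\lambda(x_{(2)})=\lambda(x)g$. We use these standard facts [Ra, KR, CoW].

* $G$ is grouplike, $S^2(x)=GxG^{-1}$, $G^2=g$, and $\sum aS(b)=vG^{-1}$.
* The form $t(x)=\lambda(Gx)$ is a nondegenerate trace.
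* We can scale $\lambda$ so that $\Lambda=(\lambda\otimes{\rm id})(R_{21}R)$ satisfies $\lambda(\Lambda)=1=\lambda(v)\lambda(v^{-1})$. Moreover $x\Lambda=\Lambda x=\varepsilon(x)\Lambda$ and $S(\Lambda)=\Lambda$.

We also need Radford's identities
$$\Lambda_{(1)}\otimes x\Lambda_{(2)}=S(x)\Lambda_{(1)}\otimes\Lambda_{(2)}, \tag{2}$$
$$\Lambda_{(2)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes G\Lambda_{(2)}G. \tag{3}$$
Both sides of (2) equal $S(x_{(1)})x_{(2)}\Lambda_{(1)}\otimes x_{(3)}\Lambda_{(2)}$. By (2), the map $\lambda(x\,\cdot)\otimes{\rm id}$ sends both sides of (3) to $S(x)g$ for every $x$, which proves (3).

For $L=S^3$ both invariants equal $1$. So assume $0<q<p$ and $\gcd(p,q)=1$. Write $\Delta^r:H\to H^{\otimes r}$ for the iterated coproduct, and
$$\Delta^p(\Lambda)=\Lambda_{(1)}\otimes\dots\otimes\Lambda_{(p)}.$$
Indices are read modulo $p$, with representatives $1,\dots,p$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

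For $e:\mathbb Z/p\to\mathbb Z$ define
$$W(e)=t\Big(\Lambda_{(q)}G^{e(q)}\;\Lambda_{(2q)}G^{e(2q)}\cdots\Lambda_{(pq)}G^{e(pq)}\Big).$$
The word may be read cyclically, since $t$ is a trace. Adding a constant to $e$ does not change $W(e)$, since $\Lambda G=\Lambda$. Put
$$e_*(i)=-[\,i>p-q\,]\qquad(1\le i\le p).$$

**Lemma 1.** *Suppose that for some $k$ and all $i$,*
$$e(i+1)-e(i)=2[i\equiv k]-[i\equiv0]-[i\equiv-q]. \tag{4}$$
*Then $W(e)=W(e_*)$.*

*Proof.* Applying $\Delta^{p-1}\otimes{\rm id}$ to (3) gives
$$\Lambda_{(2)}\otimes\dots\otimes\Lambda_{(p)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes\dots\otimes\Lambda_{(p-1)}\otimes G\Lambda_{(p)}G .$$
So we may lower every Sweedler index by one, provided we put a $G$ on each side of the new $\Lambda_{(p)}$. Hence $W(e)=W(e')$, where
$$e'(i)=e(i+1)+[i\equiv0]+[i\equiv-q]=e(i)+2[i\equiv k].$$
The function $e'$ satisfies (4) with $k-1$ in place of $k$. Repeating this, we may assume $k=0$. Then $e$ and $e_*$ have the same differences, so they differ by a constant. ∎

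## 3. The Hennings invariant

If $M$ is obtained by surgery on a framed link $\mathcal L$ of signature $\sigma(\mathcal L)$, then
$$Z_{\rm Henn}(M)=\delta^{-\sigma(\mathcal L)}\langle\mathcal L\rangle,\qquad \delta=\lambda(v^{-1}),$$
where $\langle\mathcal L\rangle$ is the link invariant of [H, KR]. For closed braids it is the Reshetikhin–Turaev formula with the matrix trace replaced by $t$, as follows.

Let a framed braid on $r$ strands act on $H^{\otimes r}$, a positive crossing by ${\rm flip}\circ R$ and a positive twist by $v^{-1}$. Replacing a strand by parallel strands corresponds to applying the coproduct. The braid acts as left multiplication by its universal invariant $\sum J_1\otimes\dots\otimes J_r$, followed by the permutation moving factor $i$ to position $\pi i$. Its closure has invariant
$$\sum\ \prod_{\text{cycles }(i,\pi i,\dots,\pi^{s}i)}t\big(G^{-1}J_{\pi^si}\cdots G^{-1}J_{\pi i}\,G^{-1}J_i\big). \tag{5}$$
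The opposite convention for crossings exchanges $M$ with $\overline M$ and does not affect the theorem.

**Proposition 2.** $Z_{\rm Henn}(L\#\overline L)=W(e_*)$.

*Proof.* Let $\beta$ be the framed braid on $p$ strands in which the first $q$ strands, as one ribbon, make a full twist and then cross the other $p-q$. Its closure $K$ is the $(p,q)$ torus knot on the boundary of a standard solid torus $U$. Its framing $q^2+q(p-q)=pq$ is the surface framing. Let $O$ be the braid axis, with framing $0$.

Surgery on $O$ turns $S^3$ into the double of $U$. Surgery on $K$ then attaches a 2-handle along $K$ to each half. The result is the double of a punctured $L(p,\pm q)$, which is $L\#\overline L$. The linking matrix has determinant $-p^2$, hence signature $0$. Thus $Z_{\rm Henn}(L\#\overline L)=\langle O\cup K\rangle$.

Draw $O$ as an extra strand on the left that encircles the other $p$ strands before $\beta$ begins. The encircling acts by $({\rm id}\otimes\Delta^p)(R_{21}R)$. In (5) the extra strand is evaluated by $t(G^{-1}\,\cdot)=\lambda$, which leaves $\Delta^p(\Lambda)$ on the other strands.

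The braid $\beta$ then multiplies this on the left by $(\Delta^q\otimes\Delta^{p-q})\big(R(v^{-1}\otimes1)\big)$. By (2),
$$R\,(v^{-1}\otimes1)\,\Delta(\Lambda)=\sum v^{-1}aS(b)\Lambda_{(1)}\otimes\Lambda_{(2)}=G^{-1}\Lambda_{(1)}\otimes\Lambda_{(2)} .$$
So in (5) we may take $J_i=G^{-[i\le q]}\Lambda_{(i)}$, with $\pi i=i-q$. In the resulting cyclic word, $\Lambda_{(i)}$ is followed by $G^{-1-[i>p-q]}\Lambda_{(i+q)}$. Its value is $W(e_*-1)=W(e_*)$. ∎

## 4. The Kuperberg invariant

Take as Heegaard surface the flat torus
$$\Sigma=\mathbb R^2/\langle(p,0),(-q,1)\rangle .$$
The lower circle $\ell$ and upper circle $u$ are the images of the oriented $x$-axis and $y$-axis. This is a diagram of $L(p,q)$, or of its mirror image, according to convention. The choice is immaterial, because we treat all $q$.

The circles cross at right angles at the points $i=(i,0)$, for $i\in\mathbb Z/p$. They cut $\Sigma$ into the squares $F_i=[i,i+1]\times[0,1]$. Let $I_i$ be the edge of $\ell$ from $i$ to $i+1$, and $E_i$ the edge of $u$ from $i$ to $i+q$. Then
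$$\partial F_i=I_i+E_{i+1}-I_{i+q}-E_i. \tag{6}$$

### The definition

We recall Kuperberg's definition [Ku], with the conventions of [CWZ, §3]. Let $n$ be the unit normal to $\Sigma$ pointing from the lower to the upper handlebody. Angles on $\Sigma$ are measured in full turns, counterclockwise as seen from $n$.

**(K1)** Every framing is represented by orthonormal vector fields $b_1,b_2$ such that $b_1$ is tangent to $\Sigma$ outside three small discs. Their centres are base points $o_\ell\in\ell$ and $o_u\in u$, away from the crossings, and a point $z$ off both circles. Around $o_c$, the field $b_1$ is a saddle whose outgoing directions lie along $c$. Inside that disc it tilts towards the handlebody of $c$, reaching $-n$ at $o_\ell$ and $+n$ at $o_u$.

**(K2)** For $c=\ell,u$, let $\theta_c(i)$ be the rotation of the tangent of $c$ relative to $b_1$, from $o_c$ to the crossing $i$. Let $\phi_c(i)\in\mathbb Z$ be the right-handed twist of $b_2$ about $b_1$ along the same arc, counted by signed crossings with the twist fronts $\{b_2=n\}$. The totals around the circles satisfy
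$$\theta_\ell=\phi_\ell,\qquad\theta_u=-\phi_u. \tag{7}$$
In these totals, passing through a base point counts as the *average of the two detours* around its disc. This is the usual rule that the saddle adds nothing to $\theta_c$, while a front ending there adds $\pm\frac12$ to $\phi_c$.

**(K3)** Number the crossings so that $o_\ell\in I_0$. Label crossing $i$ by
$$S^{\,2(\theta_\ell(i)-\theta_u(i))+1/2}\;T^{\,\phi_\ell(i)-\phi_u(i)}(\Lambda_{(i)}),$$
where $T=S^{-2}$ because $H$ is unimodular. Let $x$ be the product of the labels along $u$, starting at $o_u$. Then
$$Z_{\rm Kup}=\lambda(x\,g^{1/2-\theta_u})=t(x\,G^{-2\theta_u}).$$

### The computation

Fix any framing, represented as in (K1). By a homotopy we may assume $b_2=-n$ at the crossings. The count of fronts between two crossings is then exactly the twist of $b_2$.

For a path $\gamma$ in $\Sigma$ that avoids the three discs, put
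$$A(\gamma)=(\text{turning of }b_1\text{ in the flat metric})+(\text{twist of }b_2\text{ about }b_1).$$
This is the change of a locally defined angle, so it is additive and vanishes on boundaries. For a path through a base point, take the average of the two detours.

**Lemma 3.** *On small counterclockwise loops around $o_u$, $o_\ell$ and $z$, the values of $A$ are $0$, $-2$ and $2$ respectively.*

*Proof.* Wherever $b_1\ne\mp n$, apply to $b_2$ the shortest rotation taking $b_1$ to $\pm n$. This gives a unit vector field $w_\pm$ tangent to $\Sigma$. Outside the discs, write $b_2=\cos(2\pi\phi)\,n+\sin(2\pi\phi)\,b_1\times n$. Then
$$w_\pm=\mp\cos(2\pi\phi)\,b_1-\sin(2\pi\phi)\,n\times b_1,$$
so the angle from $b_1$ to $w_\pm$ is $\pm\phi$ plus a constant.

By (K1), $w_+$ extends over the disc at $o_u$ and $w_-$ extends over the disc at $o_\ell$. Each therefore has total turning $0$ around its disc. Since $b_1$ turns by $-1$ around a saddle, $\phi$ changes by $+1$ around $o_u$ and by $-1$ around $o_\ell$. This gives the first two values. The three loops together bound the rest of the torus, so the three values sum to zero. ∎

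**Proposition 4.** $Z_{\rm Kup}(L,f)=W(e_*)$ *for every framing $f$.*

*Proof.* Put $\omega=\theta-\phi$. By (7), the totals are $\omega_\ell=0$ and $\omega_u=2\theta_u$. Both circles are straight, so along any edge $\omega$ changes by $-A$.

The label of crossing $i$ is
$$S^{2m_i}(\Lambda_{(i)})=G^{m_i}\Lambda_{(i)}G^{-m_i},\qquad m_i=\omega_\ell(i)-\omega_u(i)+\tfrac14 .$$
Here $m_i$ is an integer, because the angle from $\ell$ to $u$ is $\frac14$. By (K3), $Z_{\rm Kup}=W(e)$, where
$$e(i)=m_{i+q}-m_i-[o_u\in E_i]\,\omega_u=\omega_\ell(i+q)-\omega_\ell(i)+A(E_i).$$
Since $\omega_\ell=0$, the relation $\omega_\ell(i+1)-\omega_\ell(i)=-A(I_i)$ holds for all $i$, including $i\equiv0$. So (6) gives
$$e(i+1)-e(i)=A(I_i)+A(E_{i+1})-A(I_{i+q})-A(E_i)=A(\partial F_i).$$

Now apply Lemma 3. The point $z$ contributes $2$ to the square $F_k$ that contains it. A base point on a side of a square is enclosed by one of the two detours, so it contributes half its value. Thus $o_u$ contributes nothing, and $o_\ell\in I_0$ contributes $-1$ to each of $F_0$ and $F_{-q}$. This is equation (4), and Lemma 1 gives $W(e)=W(e_*)$. ∎

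**Proof of the Theorem.** Propositions 2 and 4 give the first equality. The second follows from (1) applied to $L$ and $\overline L$. ∎

**Remark on conventions.** The formula printed in [CW] has $-\frac12$ in place of $+\frac12$ in the exponent of $S$. On their diagrams this gives the same value. There $z$ lies in a square adjacent to $o_\ell$, so $e=\pm e_*$ up to a constant. Both signs satisfy (4), with $k=0$ and $k=-q$ respectively.

Since $S(\Lambda)=\Lambda$, the extra $S^{-1}$ on each label replaces $\Lambda_{(i)}$ by $\Lambda_{(p+1-i)}$. This turns $W(\pm e_*)$ for the pair $(p,q)$ into $W(\mp e_*)$ for the pair $(p,p-q)$. As $L(p,p-q)=\overline L$, Lemma 1 and Proposition 2 again give $Z_{\rm Henn}(L\#\overline L)$.

## Appendix. Orientation reversal

This appendix proves the case of the quoted identity in (1) that was used above.

**Proposition 5.** *For every lens space $L$, we have $Z_{\rm Henn}(\overline L)=\overline{Z_{\rm Henn}(L)}$.*

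We write $Z_{\rm Henn}(L)$, up to a phase, as the trace of an operator whose eigenvalues are roots of unity. We use three published results.

**(a)** Some power of $v$ is unipotent [E].

**(b)** On the centre of $H$ there is an operator $\mathcal S$ with $\mathcal S^4=1$ and $(\mathcal S\mathcal T)^3=\delta^{\pm1}\mathcal S^2$, where $\mathcal T$ is multiplication by $v^{\pm1}$ [LM]. The signs depend on conventions. Taking determinants and using (a) shows that $\delta$ is a root of unity.

**(c)** There is a TQFT $V$ on admissible cobordisms carrying ribbon graphs and integer weights [DGP]. Weights add under gluing, up to a Maslov index. A surface with a point coloured by the regular module $H$ is dualizable. So for any endomorphism of such a surface, the trace of its image under $V$ is the invariant of its closure.

That invariant is computed as follows. Let $N$ be obtained by surgery on $\mathcal L$ and have weight $m$. Let $C\subset N$ be a framed knot coloured by $H$, with one coupon given by right multiplication by $x$. Cutting $C$ open, and evaluating $\mathcal L$ by Hennings's rule, gives a central element $y\in H$. The invariant is $\delta^{m-\sigma(\mathcal L)}t(yx)$.

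*Proof.* Take $x=G^{\pm1}$ in (c). Then $t(yx)=\langle\mathcal L\cup C\rangle$, the two signs corresponding to closing $C$ on the right or on the left. So the invariant is
$$\delta^{\,m-\sigma(\mathcal L)+\sigma(\mathcal L\cup C)}\,Z_{\rm Henn}(N_C), \tag{8}$$
where $N_C$ is the result of surgery on $C$.

Next we present $L$ as an open book with periodic monodromy. Choose a basis of $H_1(\Sigma)$ in which $\ell=(1,0)$ and $u=(q,p)$. The simple closed curve
$$B=(1,2p)=(1-2q)\ell+2u$$
is null-homologous in $L$ and is a meridian of neither solid torus. Its exterior $X$ is therefore Seifert fibred over a disc. Hence $X$ fibres over the circle with connected fibre $P$ and monodromy of finite order [J, Ch. VI].

Both $P$ and a Seifert surface of $B$ generate $H_2(X,\partial X)\cong\mathbb Z$, so $\partial P$ is a single longitude. Thus $L$ is an open book with binding $B$, and some power $h^d$ of its monodromy, with $d>0$, is a power of the boundary twist.

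Cap off $P$ with a disc whose centre is coloured by $H$. Let $\Phi$ be the mapping cylinder of $h$, with coupon $G$ on the central strand. Its closure is a mapping torus $N$ containing a framed knot $C$ with $N_C=L$. By (8),
$$\operatorname{Tr}V(\Phi)=\delta^{j}Z_{\rm Henn}(L)$$
for some integer $j$.

The inverse $\Phi^{-1}$ is the reflected cylinder, with the opposite weight and coupon $G^{-1}$. Reflection negates all weights, Maslov indices and signatures. Therefore
$$\operatorname{Tr}V(\Phi)^{-1}=\delta^{-j}Z_{\rm Henn}(\overline L).$$

Up to weight, $\Phi^d$ is the product cylinder with coupon $G^dv^s$ for some integer $s$. The grouplike element $G$ has finite order. By (a) and (b), all eigenvalues of $V(\Phi)$ are then roots of unity, so the two traces are complex conjugates. Since $|\delta|=1$, the proposition follows. ∎
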